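# A Short Proof of Order Optimality for Caching with Secure Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sengupta, Tandon and Clancy showed that coded caching protected by one-time pads comes within a factor 17 of the best rate that is secure against a wiretapper, except for small caches when users outnumber files. We give a short, self-contained proof of this theorem with 4 in place of 17. The proof first lets all users request the same file, which shows how much of each cache is used up by secrecy. An averaging step then yields a lower bound with no rounding terms, and one algebraic identity compares it with the achievable rate. The same comparison covers centralized and decentralized placement. A brief additional induction removes the exception for small caches, so the factor 4 holds for all parameters.

## I. Introduction

In a caching network, a server holding $N$ files serves $K$ users over a shared link. Each user fills a cache of $M$ file units before the requests are known. Maddah-Ali and Niesen showed that coded multicasting brings the delivery rate within a constant factor of the optimum, under both centralized [2] and decentralized [3] placement. Their constant 12 was later reduced to 4.7 [4], to 4 [5] and to about 2 [6].

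Sengupta, Tandon and Clancy [1] added the requirement that a wiretapper on the link learn nothing about the files. They encrypted the multicast messages of [2], [3] with cached keys. Their main theorem is that the resulting centralized rate is at most 17 times the secure optimum whenever

$$
\max\Big\{1,\;1+\frac{(K-N)(N-1)}{KN}\Big\}\le M\le N. \tag{1}
$$

The proof starts from a cut-set bound containing $\lfloor N/s\rfloor$. It separates the case $\min\{N,K\}\le 17$, divides the remaining case into three memory regimes, and tunes numerical constants for them. This analysis is then repeated for decentralized placement. The cache sizes outside (1) are left as an open problem.

Bahrami et al. [7] found the exact secure tradeoff for uncoded placement when $K\le N$. Yan and Tuninetti [8] attained the centralized rate of [1] with demand privacy added. They proved case-dependent gaps, the largest being 8, but excluded the regime $K>N$, $1\le M<2$. Recently, Fang, Liu and Kang [9] obtained a gap of $9/2$ for all parameters in a stricter model, where a user may learn neither the other files nor the other requests. Their converse uses that privacy condition, so it does not apply to the problem of [1].

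The main contribution of this paper is a simpler proof of the theorem of [1]. Its converse and gap analysis consist of a three-line entropy lemma, one averaging step and one identity. It has no memory regimes or tuned constants, and it relies on no earlier converse. The constant that comes out is 4. One further induction extends the result to all $1\le M\le N$, which to our knowledge had remained open.

Several ingredients come from earlier work. The schemes are those of [1]–[3]. The averaging step is Han's inequality [11], which we prove in passing, and averaging over demands was used for caching in [4]. The single-cache inequality behind our lemma appears in [9, Lemma 2], and a two-cache analogue of the lemma under file privacy appears in [10]. Our induction for small caches adds users in groups of $N-1$, as in [9, Sec. IV]. What we add is that secrecy against the wiretapper alone supports these steps, and that together they give the single bound of Theorem 2.

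## II. System Model

We use the model of [1]. Let $N\ge2$ and $K\ge1$, and write $[n]=\{1,\dots,n\}$. The files $W_1,\dots,W_N$ are independent and uniform on $\{0,1\}^F$.

In the placement phase, user $k$ receives a cache $Z_k$ of at most $MF$ bits. In the delivery phase, the users announce a demand vector $d\in[N]^K$, and the server broadcasts a signal $X_d$ of at most $RF$ bits. Caches and signals are functions of the files and of the server's private randomness, and the caches do not depend on $d$. User $k$ forms an estimate $\hat W_{d,k}$ from $d$, $X_d$ and $Z_k$. The error probability and the leakage are

$$
P_e=\max_{d,k}\,\mathbb P(\hat W_{d,k}\ne W_{d_k}),\qquad L=\max_d\, I(X_d;W_1,\dots,W_N).
$$

**Definition 1.** A pair $(M,R)$ is *securely achievable* if, for each $\epsilon>0$ and all sufficiently large $F$, some scheme has $P_e\le\epsilon$ and $L\le\epsilon$. The infimum of such $R$ is denoted $R^*(M)$.

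Throughout, $1\le M\le N$ and

$$
q\triangleq\frac{M-1}{N-1}\in[0,1].
$$

## III. Centralized Caching with Secure Delivery

Our theorems are numbered to match those of [1]. The centralized rate $R^C(M)$ of [1] is the lower convex envelope of the points

$$
\Big(1+\frac{(N-1)t}{K},\ \frac{K-t}{t+1}\Big),\qquad t=0,1,\dots,K.
$$

**Theorem 1.** *For $1\le M\le N$,*

$$
R^*(M)\le R^C(M)\le\sum_{k=1}^K(1-q)^k. \tag{2}
$$

The first inequality is due to [1]. Both are proved in Appendix A. The next theorem is our lower bound.

**Theorem 2.** *For $1\le M\le N$ and every $s\in[K]$,*

$$
R^*(M)\ge s(1-sq). \tag{3}
$$

The proof is in Appendix B. Since $s(\lfloor N/s\rfloor-1)\le N-1$, this implies the bound $s-s(M-1)/(\lfloor N/s\rfloor-1)$ of [1] wherever that expression is defined. Comparing (2) with (3) gives the main result.

**Theorem 3.** *For all $N\ge2$, $K\ge1$ and $1\le M\le N$,*

$$
R^*(M)\le R^C(M)\le4R^*(M).
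$$

The proof is in Appendix C. In the range (1) it uses Theorem 2 only for $s\le N$, which is the first of the two cases in Appendix B.

*Remark 1 (Small caches).* Outside (1), the gap is described in [1] as unbounded. This is true of the gap to the cut-set bound, which never exceeds $N$. By Theorem 3 it is not true of the gap to $R^*$. In particular, taking $s=K$ in (3) shows that $R^*(1)=K$ for every $N\ge2$.

### A. Intuition behind Theorem 1 (Achievability)

Suppose that a user stores a fraction $q$ of every file. It then needs a fraction $1-q$ of its requested file from the link, and it needs the same amount of key to decrypt it. Its total memory is $Nq+(1-q)=M$. Each multicast message has its own key, shared by its recipients, so encryption does not increase the number of bits sent.

### B. Intuition behind Theorem 2 (Converse)

The signal alone says nothing about the requested file, so a whole file unit of the cache is used up in decoding it. At most $M-1$ units remain. If many users request the *same* file, each of them pays this unit, although they recover only one file between them. In the examples below, entropies are in file units.

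*Example 1.* Take three files $A,B,C$ and two users, and let both users request $A$. Given $A$ and the signal, the two caches have entropy at most $2(M-1)$, while $(B,C)$ still has entropy 2. Hence $H(B,C\mid Z_1,Z_2)\ge2-2(M-1)$. This inequality concerns only the placement, so it still holds when the users request $(B,C)$. The signal must then supply the missing information, and $R\ge2-2(M-1)$. This is (3) with $s=2$. ◊

*Example 2.* Take two files $A,B$, three users and $M=1$. Under the demand $(A,A,B)$, the signal and $A$ determine $Z_1,Z_2$ and are independent of $B$. User 3 decodes $B$, so $H(Z_3\mid Z_1,Z_2,A)\ge1$. By symmetry and the chain rule, $H(Z_1,Z_2,Z_3\mid A)\ge3$. Under the demand $(A,A,A)$, the signal and $A$ determine all three caches. Hence $R\ge3$, although there are only two files. ◊

## IV. Decentralized Caching with Secure Delivery

In the decentralized scheme of [1], users choose their file bits independently at random, and only the keys are placed centrally. As in [1], [3], the chosen bit positions are known to all parties. The rate is

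$$
R^D(M)\triangleq\sum_{k=1}^K(1-q)^k .
$$

For $q>0$ this equals $\frac{1-q}{q}\big(1-(1-q)^K\big)$. In [1] the rate is written as the minimum of this quantity and $K(1-q)$, but the latter is never smaller.

**Theorem 4 ([1]).** *For $1\le M\le N$, every rate above $R^D(M)$ is securely achievable with decentralized placement.*

The proof is in Appendix D. Since $R^D$ is the right side of (2), the gap needs no separate analysis.

**Theorem 5.** *For all $N\ge2$, $K\ge1$ and $1\le M\le N$, we have $R^D(M)\le4R^*(M)$.*

This is proved together with Theorem 3 in Appendix C. With Theorem 1 it gives the following.

**Corollary 6.** *For the same parameters, $R^C(M)\le R^D(M)\le4R^C(M)$.*

In [1], Theorem 5 and the upper bound in Corollary 6 are stated with the constant 17, for $M\ge1+(N-1)/N$.

## V. Discussion and Open Problems

- *Weaker secrecy.* The converse needs only $L=o(F)$, whereas the schemes have $L=0$. The factor 4 therefore holds under either requirement.

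- *The cost of security.* Without secrecy, rate $N$ always suffices. With secrecy, the proof of Theorem 3 shows that the optimum has order $(1-q)\min\{K,1/q\}$. Security is thus unavoidably expensive when $K\gg N$ and $M$ is very close to 1.

- *The best constant.* When $q\to0$ and $Kq\to\infty$, we have $R^C\sim1/q$, while the best bound in (3) is asymptotic to $1/(4q)$. A constant below 4 therefore requires a stronger converse or a better scheme. We do not know the best constant.

## VI. Conclusion

We have shown that the centralized and decentralized schemes of [1] are within a factor 4 of the optimal secure rate for all $1\le M\le N$. Both statements follow from the bound $R^*\ge s(1-sq)$, whose proof begins with users requesting a common file.

## Appendix A: Proof of Theorem 1

Let $\tau$ be any random variable on $\{0,\dots,K\}$ with mean $Kq$, and put $p_t=\mathbb P(\tau=t)/\binom Kt$.

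**Placement.** Split each file $W_n$ into parts $W_{n,T}$ of $p_{|T|}F$ bits, one for each $T\subseteq[K]$. For each nonempty $S\subseteq[K]$, draw a uniform key $\mathcal K_S$ of $p_{|S|-1}F$ bits, independently of the files and the other keys. User $k$ stores the parts and keys whose index sets contain $k$.

The stored parts make up a fraction $\sum_{T\ni k}p_{|T|}=\mathbb E[\tau]/K=q$ of each file. Writing $S=T\cup\{k\}$ shows that the stored keys occupy $\sum_{T\not\ni k}p_{|T|}=1-q$ file units. The total is $Nq+1-q=M$.

**Delivery.** For each nonempty $S$, the server sends

$$
\mathcal K_S\oplus\bigoplus_{k\in S}W_{d_k,S\setminus\{k\}} .
$$

A user $k\in S$ knows every term except $W_{d_k,S\setminus\{k\}}$, so it recovers all the parts it lacks. Whatever the values of the files, the keys make the signal uniform. Hence $P_e=L=0$. The rate is

$$
\sum_{t=0}^{K-1}\binom K{t+1}p_t=\mathbb E\Big[\frac{K-\tau}{\tau+1}\Big]. \tag{4}
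$$

If the lengths are not integers, round $p_tF$ down for $t\ge1$ and put the remaining bits in $W_{n,\emptyset}$, with key lengths adjusted to match. This can only lower the memory, and it changes the rate by $O(1/F)$.

By the definition of the lower convex envelope, the minimum of (4) over all such $\tau$ is $R^C(M)$. This proves $R^*\le R^C$. One admissible choice is the binomial distribution, for which $p_t=q^t(1-q)^{K-t}$. For $q>0$, (4) then equals

$$
\frac{1-q}{q}\big(1-(1-q)^K\big)=\sum_{k=1}^K(1-q)^k,
$$

and for $q=0$ it equals $K$. This proves the second inequality in (2). ∎

## Appendix B: Proof of Theorem 2

Let $(M,R)$ be securely achievable, and take a sequence of schemes with $F\to\infty$ and $P_e,L\to0$. There are finitely many joint entropies of files, caches and a signal, and each is $O(F)$. Pass to a subsequence along which all of them converge after division by $F$. From now on $H$ and $I$ denote these limits, which obey the usual Shannon inequalities.

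For every demand vector $d$, the signal $X=X_d$ satisfies

$$
H(Z_k)\le M,\qquad H(X)\le R,\qquad H(W_{d_k}\mid X,Z_k)=0,
$$

the last by Fano's inequality. By secrecy, any $j$ distinct files have joint entropy $j$, even given $X$.

Write $Z_{[j]}=(Z_1,\dots,Z_j)$, $W_{[j]}=(W_1,\dots,W_j)$ and $V=(W_2,\dots,W_N)$. The following lemma holds for any numbering of the files.

**Lemma 1.** *Let $0\le j\le K$, and let $X$ be the signal for a demand in which users $1,\dots,j$ all request $W_1$. Then*

$$
H(Z_{[j]}\mid X,W_1)\le j(M-1), \tag{5}
$$

$$
H(V\mid Z_{[j]},X,W_1)\ge(N-1)(1-jq). \tag{6}
$$

*Proof.* For $k\le j$, decoding and secrecy give

$$
H(Z_k\mid X,W_1)=H(Z_k,W_1\mid X)-H(W_1\mid X)=H(Z_k\mid X)-1\le M-1 .
$$

Summing over $k$ gives (5). The left side of (6) is at least $H(V\mid X,W_1)-H(Z_{[j]}\mid X,W_1)$, which is at least $N-1-j(M-1)$. ∎

**Case 1: $s\le N$.** Number the files greedily, choosing $W_i$ among the remaining files to maximize

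$$
a_i\triangleq H(W_i\mid Z_{[s]},W_{[i-1]}).
$$

Then $a_{i+1}\le H(W_{i+1}\mid Z_{[s]},W_{[i-1]})\le a_i$. Apply (6) with all users requesting $W_1$, and drop $X$ from the conditioning. This gives

$$
a_2+\dots+a_N=H(V\mid Z_{[s]},W_1)\ge(N-1)(1-sq).
$$

The sequence $(a_i)$ is nonincreasing, so the mean of its first $s$ terms is at least its overall mean. That in turn is at least the mean of its last $N-1$ terms, and hence at least $1-sq$. Now let $X'$ be the signal for a demand with $d_k=k$ for $k\le s$. Then

$$
R\ge H(X'\mid Z_{[s]})\ge H(W_{[s]}\mid Z_{[s]})=a_1+\dots+a_s\ge s(1-sq).
$$

**Case 2: $s>N$.** This case is needed only outside the range (1). Put $m=N-1$, so that $M-1=mq$, and define

$$
\Phi(j)\triangleq H(Z_{[j]}\mid W_1)-jmq .
$$

If $X$ is the signal when all users request $W_1$, then (5) gives $R\ge I(X;Z_{[s]}\mid W_1)\ge\Phi(s)$. It remains to prove $\Phi(j)\ge j(1-sq)$ for $0\le j\le s$, which we do by induction on $j$.

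For $j<m$, let $X'$ be the signal when users $1,\dots,j$ request $W_2,\dots,W_{j+1}$. Then

$$
H(Z_{[j]}\mid W_1)\ge H(Z_{[j]}\mid X',W_1)\ge H(W_2,\dots,W_{j+1}\mid X',W_1)=j .
$$

Hence $\Phi(j)\ge j(1-mq)\ge j(1-sq)$.

For $j\ge m$, put $i=j-m$. Let $X'$ be the signal when users $1,\dots,i$ request $W_1$ and the next $m$ users request $W_2,\dots,W_N$. By decoding and (6),

$$
H(Z_{[j]}\mid Z_{[i]},W_1)\ge H(Z_{[j]}\mid Z_{[i]},X',W_1)\ge H(V\mid Z_{[i]},X',W_1)\ge m(1-iq).
$$

Hence $\Phi(j)-\Phi(i)\ge m(1-iq)-m^2q=m(1-jq)\ge m(1-sq)$, which completes the induction. ∎

## Appendix C: Proof of Theorems 3 and 5

Put $x=\min\{K,1/q\}$, with $x=K$ when $q=0$. Bounding $\sum_{k=1}^K(1-q)^k$ by $K$ times its first term, or by the full geometric series, gives $R^D\le x(1-q)$.

Let $s=\lfloor(x+1)/2\rfloor$. Then $s\in[K]$ and $|x-2s|\le1$. Expanding both sides verifies the identity

$$
4s(1-sq)-x(1-q)=(1-xq)(4s-x)+q\big(x-(x-2s)^2\big).
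$$

The right side is nonnegative, because $xq\le1$, $x\le2s+1\le4s$ and $(x-2s)^2\le1\le x$. By Theorems 1 and 2,

$$
R^*\le R^C\le R^D\le x(1-q)\le4s(1-sq)\le4R^* .
$$

This proves both theorems. ∎

*Remark 2.* Condition (1) says that $q+1/K\ge1/N$. Under it, $1/x=\max\{q,1/K\}\ge1/(2N)$, and so $s\le N$. The decentralized range $q\ge1/N$ of [1] lies inside (1). Case 1 of Appendix B therefore suffices for all the gap results of [1].

## Appendix D: Proof of Theorem 4

For $q=0$ no file bits are stored, and Appendix A applies directly. Otherwise fix $0<q'<q$ and $\eta>0$, and put $p_t=(q')^t(1-q')^{K-t}$.

Each user independently stores a uniformly random set of $\lfloor q'F\rfloor$ bits of each file. Let $W_{n,T}$ consist of the bits of $W_n$ stored by exactly the users in $T$. By the law of large numbers, with probability tending to 1, every $W_{n,T}$ has at most $\ell_{|T|}\triangleq\lfloor(p_{|T|}+\eta)F\rfloor$ bits.

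Pad or truncate each part to that length. Place keys $\mathcal K_S$ of $\ell_{|S|-1}$ bits and deliver as in Appendix A. The signal is uniform whatever the files are, so $L=0$. An error can occur only if some part was truncated, so $P_e\to0$.

By the counts in Appendix A, the memory is at most $1+(N-1)q'+2^K\eta$, which is below $M$ for small $\eta$. The rate is at most $\sum_{k=1}^K(1-q')^k+2^K\eta$. Letting $\eta\to0$ and then $q'\to q$ proves the theorem. ∎

## References

[1] A. Sengupta, R. Tandon, and T. C. Clancy, "Fundamental limits of caching with secure delivery," *IEEE Trans. Inf. Forensics Security*, vol. 10, no. 2, 2015. arXiv:1312.3961.

[2] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, 2014.

[3] M. A. Maddah-Ali and U. Niesen, "Decentralized coded caching attains order-optimal memory-rate tradeoff," *IEEE/ACM Trans. Netw.*, vol. 23, no. 4, 2015.

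[4] C.-Y. Wang, S. H. Lim, and M. Gastpar, "A new converse bound for coded caching," arXiv:1601.05690, 2016.

[5] H. Ghasemi and A. Ramamoorthy, "Improved lower bounds for coded caching," arXiv:1501.06003, 2015.

[6] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, vol. 65, no. 1, 2019.

[7] M. Bahrami, M. A. Attia, R. Tandon, and B. Vasić, "Towards the exact rate-memory trade-off for uncoded caching with secure delivery," in *Proc. Allerton Conf.*, 2017.

[8] Q. Yan and D. Tuninetti, "Key superposition simultaneously achieves security and privacy in cache-aided linear function retrieval," arXiv:2009.06000, 2020.

[9] H. Fang, N. Liu, and W. Kang, "Order-optimal coded caching with file and demand privacy," arXiv:2610.06998, 2026.

[10] H. Fang, N. Liu, and W. Kang, "The exact memory-rate tradeoff for three-user secure coded caching," arXiv:2611.06311, 2026.

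[11] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Information and Control*, vol. 36, no. 2, 1978.
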